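\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pd}{\mathcal{S}^N_{++}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Summation of bold Feynman diagrams for Gibbs measures:\\
arbitrary coupling and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
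\maketitle

\begin{abstract}
Green's function methods in many-body theory rest on the expansion of the
self-energy and the Luttinger-Ward functional in bold Feynman diagrams. For Gibbs
measures on $\R^N$, Lin and Lindsey constructed both functionals and proved that
the bold expansion is asymptotic to them as the coupling tends to zero. We prove
that the expansion determines them exactly. For every quartic interaction in their
class and every physical Green's function, the bold series is Borel summable at
weak coupling, and a regularized Borel integral returns the exact functionals at
every positive coupling. For sums of squares, including the generalized Coulomb
interaction, the weak coupling estimates hold in operator norm with constants
independent of $N$. We also identify the limits of these statements. The series
always diverges, at a factorial rate that we compute. The ordinary Borel integral
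fails at strong coupling already for $N=1$. Finally, the smallness condition in the
dimension-free estimate cannot be replaced by a bubble condition.
\end{abstract}

\section{Introduction}

The Luttinger-Ward (LW) formalism \cite{LW} expresses the self-energy as a sum of
skeleton diagrams built from the interacting Green's function. Many approximations
in electronic structure theory truncate this `bold' series, and diagrammatic Monte
Carlo methods attempt to sum it. Whether the sum is the physical self-energy is a
delicate matter. For fermionic models there is numerical evidence that the series
can converge to a wrong answer \cite{KFG}.

Lin and Lindsey \cite{LL1,LL2} placed the formalism on a rigorous basis for Gibbs
measures on $\R^N$, that is, for Euclidean lattice field theory. They defined the LW
functional $\Phi[G,U]$ and the self-energy $\Sigma[G,U]$ by concave duality. Their
theorem on bold diagrams \cite[Theorem 4.1]{LL2} states that at fixed $G$ the bold
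series is asymptotic to $\Sigma[G,\ve U]$ and $\Phi[G,\ve U]$ as $\ve\to0^+$. The
constants in this statement depend in an unspecified way on the order, on $N$ and on
$G$. Thus it does not recover the functionals at any positive coupling, and it does
not pass to the thermodynamic limit.

For the \emph{bare} series, in which the quadratic part of the Hamiltonian is fixed,
such questions are classical in constructive field theory. See \cite{Simon,EMS} for
Borel summability, and \cite{Riv,MR} for the loop vertex expansion, which gives
estimates uniform in the volume. Higher Legendre transforms were studied by Cooper,
Feldman and Rosen (see \cite{CFR} and the references there). On the bold side, Brown
and Whittingham \cite{BW} compared truncated self-consistent approximations with
Borel-Pad\'e resummation for $N=1$, and Borinsky \cite{Bor} developed a calculus for
the large-order behavior of diagram counts. Rossi, Ohgoe, Van Houcke and Werner
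\cite{ROVW} applied conformal-Borel resummation to the bold series of the unitary
Fermi gas, on the basis of instanton arguments. We know of no earlier proof that the
bold series of a Gibbs model can be summed to its LW functional.

\subsection{Contributions}

Our main result (Theorem \ref{thm:main}) is that the bold series determines $\Sigma$
and $\Phi$ at \emph{every} coupling. It holds for all positive definite $G$ and all
homogeneous quartic interactions admitted in \cite{LL2}. In particular it covers the
regime in which the quadratic part of the Hamiltonian is indefinite and there is no
bare series. At weak coupling the summation is that of Borel. In general one inserts
a convergence factor into the Borel integral and then removes it.

Next we remove the dependence on the dimension (Theorem \ref{thm:uniform}). For the
generalized Coulomb interaction, and more generally for sums of squares, we bound the
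error made by keeping the orders below $n$ by $n!\,(C\kappa|\ve|)^n$. Here $C$ is a
numerical constant and $\kappa$ measures the Hartree term relative to $G^{-1}$. We
assume no lattice structure, no decay of $G$, and no lower bound on $G$.

Three further results show in what sense these theorems are optimal. The
coefficients always grow factorially, at a rate that we find exactly
(Theorem \ref{thm:growth}). The convergence factor is necessary, since the ordinary
Borel integral diverges at strong coupling for $N=1$ (Theorem \ref{thm:fail}).
Lastly, there are Coulomb interactions for which all terms beyond Hartree-Fock vanish
as $N\to\infty$, although the Hartree-Fock self-energy is wrong once $\kappa\ve>1$
(Theorem \ref{thm:bubble}). Two questions that we do not settle are recorded in
Remark \ref{rem:open}.

\subsection{Outline}

Section \ref{sec:prelim} recalls what we need from \cite{LL2} and fixes notation.
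Section \ref{sec:sum} proves the summation theorem, and section \ref{sec:uniform}
the dimension-free estimates. Section \ref{sec:limits} contains the large-order
analysis and the two counterexamples. The classical results that we use are stated
in Appendix \ref{app:classical}. The proofs of several lemmas are deferred to
Appendix \ref{app:lemmas}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and quantities of interest}

We write $\pd$ for the real symmetric positive definite $N\times N$ matrices and
$\norm{\cdot}$ for the operator norm. The set of \emph{complex} symmetric matrices
of norm less than $\delta$ is denoted by $\ball_\delta$. For real symmetric $A$, put
\[
Z[A,U]=\int_{\R^N}e^{-\frac12x^TAx-U(x)}\ud x,\qquad
G[A,U]=\frac1{Z[A,U]}\int_{\R^N}xx^Te^{-\frac12x^TAx-U(x)}\ud x,
\]
and let $\dom\Omega$ be the set of $A$ with $Z[A,U]<\infty$.

\begin{defn}
A \emph{quartic interaction} is a nonzero homogeneous polynomial $U\ge0$ of degree
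four for which $\dom\Omega$ is open.
\end{defn}

These are exactly the nonzero quartic forms that satisfy the weak growth condition
of \cite{LL2}. Every quartic form that is positive away from the origin qualifies.
The principal example is the generalized Coulomb interaction
\begin{equation}\label{eq:coulomb}
U(x)=\frac18\sum_{i,j}v_{ij}x_i^2x_j^2,
\end{equation}
where $v$ is positive definite, or else is symmetric with nonnegative entries and
positive diagonal. Below, $H$ denotes the differential entropy.

\begin{fact}[{\cite[Theorem 3.1, Proposition 3.10, Theorem 4.1]{LL2}}]\label{fact:LL}
Let $U$ be a quartic interaction.
\begin{enumerate}
\item[(i)] The map $A\mapsto G[A,U]$ is a bijection from $\dom\Omega$ to $\pd$.
Denote its inverse by $A[G,U]$. The functional
\[
\mathcal F[G,U]=\sup\Big\{H(\mu)-\int U\ud\mu\;:\;\int xx^T\ud\mu=G\Big\},
\]
where $\mu$ ranges over probability measures, is smooth and concave on $\pd$. With
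$A=A[G,U]$, it equals $\frac12\Tr(AG)+\log Z[A,U]$, and its differential is
$\frac12\Tr(A\ud G)$.
\item[(ii)] Define $\Phi=2\mathcal F-\Tr\log G-N\log(2\pi e)$ and
$\Sigma=A[G,U]-G^{-1}$. Then $\Phi[TGT^T,U]=\Phi[G,U\circ T]$ for invertible $T$.
\item[(iii)] As $\ve\to0^+$, the functions $\Sigma[G,\ve U]$ and $\Phi[G,\ve U]$ have
asymptotic series $\sum_{k\ge1}\Sigma^{(k)}\ve^k$ and $\sum_{k\ge1}\Phi^{(k)}\ve^k$.
For \eqref{eq:coulomb} with $v\succ0$, the coefficient $\Sigma^{(k)}$ is the sum of
the skeleton diagrams of order $k$ with propagator $G$.
\end{enumerate}
\end{fact}

We call the series in (iii) the \emph{bold series} for every quartic interaction.

\subsection{Normalization of the Green's function}

Fix $G\in\pd$, let $T=G^{1/2}$, and define
\[
W=U\circ T,\qquad S(\ve)=T^T\Sigma[G,\ve U]\,T,\qquad S^{(k)}=T^T\Sigma^{(k)}T,\qquad
\Phi(\ve)=\Phi[G,\ve U].
\]
A change of variables gives $S(\ve)=\Sigma[I,\ve W]$ and $\Phi(\ve)=\Phi[I,\ve W]$.
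Any other $T$ with $TT^T=G$ may be used; this conjugates $S$ by an orthogonal matrix.
For a scalar or matrix polynomial $P$, and $x$ a standard Gaussian vector, let
\[
Z_P(X,\ve)=\E\big[P(x)\,e^{-\frac12x^TXx-\ve W(x)}\big],\qquad Z=Z_1,\qquad
\Psi(X,\ve)=\Tr X+2\log Z(X,\ve).
\]
By Fact \ref{fact:LL}(i), $S(\ve)$ is the only real symmetric $X$ with
$Z(X,\ve)<\infty$ and $G[I+X,\ve W]=I$. Moreover $\Phi(\ve)=\Psi(S(\ve),\ve)$.

\begin{lem}\label{lem:analytic}
The functions $S$ and $\Phi$ are real analytic on $(0,\infty)$, and
\begin{equation}\label{eq:scaling}
I+S(\ve)=\ve^{1/2}A[\ve^{1/2}I,W],\qquad 2\ve\,\Phi'(\ve)=\Tr S(\ve).
\end{equation}
\end{lem}

See Appendix \ref{app:analytic} for the proof.

\subsection{Gevrey expansions}

Let $\Lambda(\theta,r)=\{0<|\ve|<r,\ |\arg\ve|<\theta\}$, regarded as a subset of the
Riemann surface of the logarithm.

\begin{defn}
A holomorphic function $f$ on $\Lambda(\theta,r)$ has the \emph{Gevrey expansion}
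$\sum_kf_k\ve^k$ \emph{with constant} $K$ if
\[
\Big\|f(\ve)-\sum_{k<n}f_k\ve^k\Big\|\le n!\,(K|\ve|)^n
\qquad\text{for all }n\ge1,\ \ve\in\Lambda(\theta,r).
\]
The \emph{Borel transform} of the expansion is $B_f(t)=\sum_kf_kt^k/k!$.
\end{defn}

Letting $\ve\to0$ shows that $\norm{f_k}\le k!\,K^k$ for $k\ge1$. When
$\theta\ge\pi/2$, the expansion determines $f$, by the Nevanlinna-Sokal theorem
(Theorem \ref{thm:NS}).

\section{Summation of the bold diagrammatic expansion}\label{sec:sum}

The main result of the paper is the following.

\begin{thm}[Summation at every coupling]\label{thm:main}
Let $U$ be a quartic interaction and $G\in\pd$. Let $f(\ve)$ denote either
$\Sigma[G,\ve U]$ or $\Phi[G,\ve U]$.
\begin{enumerate}
\item[(a)] For each $\theta<3\pi/2$ there is $r>0$ such that $f$ extends
holomorphically to $\Lambda(\theta,r)$ and has the bold series as a Gevrey expansion.
\item[(b)] The Borel transform $B_f$ converges near $0$, continues holomorphically to
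$\C\setminus(-\infty,0]$, and grows at most exponentially on $[0,\infty)$. For all
sufficiently small $\ve>0$,
\begin{equation}\label{eq:borel}
f(\ve)=\frac1\ve\int_0^\infty e^{-t/\ve}B_f(t)\ud t .
\end{equation}
\item[(c)] For every $\ve>0$,
\begin{equation}\label{eq:riesz}
f(\ve)=\lim_{\eta\to0^+}\frac1\ve\int_0^\infty
e^{-t/\ve}\,\frac{B_f(t)}{\Gamma(1+\eta t)}\ud t .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Section 4.5 of \cite{LL2} shows that the Dyson equation with a truncated bold series
may have a poor solution, or none, when $A$ is indefinite. If the series is instead
summed by \eqref{eq:riesz}, then for every $A\in\dom\Omega$ the Dyson equation
$G^{-1}=A-\Sigma$ has exactly one solution in $\pd$, the true Green's function.
\end{rem}

We first show how a Gevrey expansion passes through a fixed point equation
(section \ref{sec:fixed}). We then apply this at small complex coupling
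(section \ref{sec:complex}) and pass to arbitrary coupling (section \ref{sec:all}).

\subsection{The passage from bare to bold expansions}\label{sec:fixed}

It is classical that Gevrey classes are stable under the implicit function theorem.
The following version has constants that do not involve $N$, which will matter in
section \ref{sec:uniform}. Its proof is in Appendix \ref{app:fixed}.

\begin{lem}\label{lem:fixed}
Let $0<\delta\le1$, and let $F$ be a holomorphic map from
$\ball_\delta\times\Lambda(\theta,r)$ to the complex symmetric matrices. Suppose that
for each $X$, the function $F(X,\cdot)$ has a Gevrey expansion $\sum_kF_k(X)\ve^k$
with the same constant $K$. Suppose also that $F_0(0)=0$ and $\norm{F_0}\le\delta/8$
on $\ball_\delta$. Put $r'=\min\{r,\delta/(16K)\}$.

Then for $\ve\in\Lambda(\theta,r')$, the map $F(\cdot,\ve)$ is a contraction of
$\overline{\ball_{\delta/4}}$ with ratio $1/3$. Its fixed point is holomorphic in
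$\ve$ and has a Gevrey expansion with constant $200K/\delta$. This expansion has no
constant term and formally solves $X=\sum_kF_k(X)\ve^k$.
\end{lem}

\subsection{Small complex coupling}\label{sec:complex}

\begin{lem}\label{lem:rotate}
Let $0<\theta<3\pi/2$ and $0<\delta\le\frac1{10}\cos(\theta/3)$. Then $Z_P$ extends
holomorphically to $\ball_\delta\times\Lambda(\theta,\infty)$ by the formula
\begin{equation}\label{eq:rotate}
Z_P(X,\ve)=\frac{e^{-iN\varphi}}{(2\pi)^{N/2}}\int_{\R^N}P(e^{-i\varphi}x)
\exp\Big(-\tfrac12e^{-2i\varphi}x^T(I+X)x-\ve e^{-4i\varphi}W(x)\Big)\ud x,
\end{equation}
where $\varphi=\frac16\arg\ve$. It has the Gevrey expansion
$\sum_kZ_{PW^k}(X,0)(-\ve)^k/k!$, with a constant independent of $X$.
\end{lem}

The proof is in Appendix \ref{app:rotate}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Define
\begin{equation}\label{eq:F}
F(X,\ve)=X+Z_{xx^T-I}(X,\ve).
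\end{equation}
Its leading coefficient is
\[
F_0(X)=X+\det(I+X)^{-1/2}\big((I+X)^{-1}-I\big)=O(\norm X^2).
\]
Hence, by Lemma \ref{lem:rotate}, Lemma \ref{lem:fixed} applies when $\delta$ is small.
For later use we take $\delta$ and $r$ so small that also $|Z-1|\le\frac12$ on
$\ball_\delta\times\Lambda(\theta,r)$.

For $\ve>0$ the fixed point is real, since it is obtained by iterating $F$ from $0$.
It satisfies $G[I+X,\ve W]=I$, so it equals $S(\ve)$. Asymptotic series are unique,
so the resulting Gevrey expansion is $\sum_kS^{(k)}\ve^k$. Since
$\Phi(\ve)=\Psi(S(\ve),\ve)\to0$ as $\ve\to0^+$, \eqref{eq:scaling} gives
\begin{equation}\label{eq:PhiInt}
\Phi(\ve)=\int_0^\ve\frac{\Tr S(u)}{2u}\ud u,\qquad\Phi^{(k)}=\frac{\Tr S^{(k)}}{2k}.
\end{equation}
Integrating along rays, we see that $\Phi/N$ has a Gevrey expansion on the same
sector and with the same constant as $S$. This proves (a).

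For each $|\alpha|<\pi$, part (a) allows us to apply Theorem \ref{thm:NS} to
$\ve\mapsto f(e^{i\alpha}\ve)$. Thus $B_f$ continues along the ray $\arg t=\alpha$.
The case $\alpha=0$ gives the growth bound and \eqref{eq:borel}.
\end{proof}

\begin{rem}\label{rem:poly}
Because $F_0(X)=O(\norm X^2)$, the formal equation $X=\sum_kF_k(X)\ve^k$ is a
recursion. It expresses each $S^{(k)}$ as a polynomial in the coefficients of $W$,
and we use this polynomial to define $S^{(k)}$ for any quartic form. In particular
$S^{(1)}=F_1(0)=-\E\nabla^2W$.
\end{rem}

\subsection{Arbitrary coupling}\label{sec:all}

The remaining step adapts M.~Riesz's method for summing a Dirichlet series beyond its
half-plane of convergence \cite{Riesz}.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Put $h(p)=f(1/p)/p$ and $p_0=1/\ve$. By (a) and Theorem \ref{thm:NS}, in some
half-plane $\re p>p_1$ the function $h$ is bounded and equals
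$\int_0^\infty e^{-pt}B_f(t)\ud t$, with absolute convergence. By
Lemma \ref{lem:analytic}, $h$ is real analytic on $(0,\infty)$. Hence for some $s>0$
it extends to a bounded holomorphic function on the half-strip
$\{\re p>p_0-2s,\ |\im p|<2s\}$.

Let $\gamma$ be the contour that comes from $-\infty$ to $-1$ below the negative
axis, runs once around the unit circle, and returns to $-\infty$ above the axis. On
$\gamma$ we have $\re\log u\ge0$ and $|\im\log u|\le\pi$. Hankel's formula reads
\[
\frac1{\Gamma(1+\eta t)}=\frac1{2\pi i}\int_\gamma e^uu^{-1-\eta t}\ud u .
\]
For real $p>p_1$, Fubini's theorem therefore gives
\[
\int_0^\infty e^{-pt}\frac{B_f(t)}{\Gamma(1+\eta t)}\ud t
=\frac1{2\pi i}\int_\gamma\frac{e^u}{u}\,h(p+\eta\log u)\ud u .
\]
The left side is entire in $p$, since $B_f$ grows at most exponentially. If
$\pi\eta<s$, the right side is holomorphic on $\{\re p>p_0-s,\ |\im p|<s\}$. So the
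identity holds at $p=p_0$. As $\eta\to0^+$, the right side tends to
$h(p_0)=\ve f(\ve)$ by dominated convergence.
\end{proof}

\section{Estimates independent of the dimension}\label{sec:uniform}

In this section $U$ is a quartic interaction that is a sum of squares:
\begin{equation}\label{eq:sos}
U(x)=\frac18\sum_{i,j,k,l}v_{ijkl}\,x_ix_jx_kx_l,\qquad
v_{ijkl}=\sum_{\alpha=1}^mQ^\alpha_{ij}Q^\alpha_{kl},
\end{equation}
with real symmetric matrices $Q^\alpha$. Define a diagonal matrix $D$ and a number
$\kappa$ by
\begin{equation}\label{eq:kappa}
D_{ii}=G_{ii}^{-1/2}\sum_{j,k,l}|v_{ijkl}|\,(G_{jj}G_{kk}G_{ll})^{1/2},\qquad
\kappa=\norm{G^{1/2}DG^{1/2}}.
\end{equation}
Both kinds of Coulomb interaction \eqref{eq:coulomb} have this form. If $v\succ0$,
take $v_{ijkl}=\delta_{ij}\delta_{kl}v_{ik}$. If $v$ has nonnegative entries, write
$x_i^2x_j^2=(x_ix_j)^2$ and take
$v_{ijkl}=\frac12v_{ij}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. In either case
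\[
D_{ii}=\sum_j|v_{ij}|G_{jj},\qquad\kappa\le\norm G^2\max_i\sum_j|v_{ij}| .
\]

\begin{thm}[Dimension-free summability]\label{thm:uniform}
Let $U$ be as in \eqref{eq:sos}, let $G\in\pd$, and let $0<\theta<\pi$. Put
$C_\theta=10^8/\cos^4(\theta/2)$. Then $\Sigma[G,\ve U]$ and $\Phi[G,\ve U]$ extend
holomorphically to $\Lambda(\theta,(C_\theta\kappa)^{-1})$. On this sector, for all
$n\ge1$,
\begin{align*}
\Big\|G^{1/2}\Big(\Sigma[G,\ve U]-\sum_{k<n}\Sigma^{(k)}\ve^k\Big)G^{1/2}\Big\|
&\le n!\,(C_\theta\kappa|\ve|)^n,\\
\frac1N\Big|\Phi[G,\ve U]-\sum_{k<n}\Phi^{(k)}\ve^k\Big|
&\le n!\,(C_\theta\kappa|\ve|)^n .
\end{align*}
In particular \eqref{eq:borel} holds for $0<\kappa\ve<1/C_{\pi/2}$.
\end{thm}

\begin{rem}
The estimates are uniform as $G$ approaches the boundary of $\pd$. Choosing $n$ near
$(C_\theta\kappa|\ve|)^{-1}$ makes the error exponentially small in
$1/(\kappa|\ve|)$. We have not optimized $C_\theta$, but the scale $\kappa$ is the
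correct one. Indeed, suppose that $v$ is positive definite with nonnegative entries,
as for the $\varphi^4$ interaction. Then $-\Sigma^{(1)}=\frac12D+(v_{ij}G_{ij})$, and
the second matrix is positive semidefinite by the Schur product theorem. Hence
$\norm{S^{(1)}}\ge\kappa/2$.
\end{rem}

\begin{cor}[Thermodynamic limit]
Consider a sequence of such systems, of dimensions $N_j$, with $\kappa\le\kappa_0$.
If $\Phi^{(k)}_j/N_j$ converges for every $k$, then $\Phi_j(\ve)/N_j$ converges to the
Borel sum of the limiting series for $0<\kappa_0\ve<1/C_{\pi/2}$.
\end{cor}

\begin{proof}
The functions $\Phi_j/N_j$ are uniformly bounded on
$\Lambda(\pi/2,(C_{\pi/2}\kappa_0)^{-1})$, so they form a normal family. Every limit
point has the limiting series as a Gevrey expansion. Theorem \ref{thm:NS} identifies
it.
\end{proof}

The proof of Theorem \ref{thm:uniform} combines a bound for single diagrams
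(section \ref{sec:single}) with the loop vertex expansion (section \ref{sec:lve}).
Throughout, $Q_\alpha=G^{1/2}Q^\alpha G^{1/2}$ and
$V=\sum_\alpha Q_\alpha\otimes Q_\alpha$, so that $W(x)=\frac18\sum_\alpha(x^TQ_\alpha x)^2$.

\subsection{The norm of a single diagram}\label{sec:single}

By a \emph{diagram of order} $k$ we mean a connected multigraph with $k$ vertices of
degree four and two endpoints of degree one. It has $2k+1$ edges. Each edge is
oriented and carries a complex $N\times N$ matrix. Each vertex of degree four carries
a copy of the four-index tensor $V$, whose slots are attached to the four half-edges
in any order. Contracting all internal indices gives a matrix, the \emph{value} of
the diagram.

\begin{lem}\label{lem:diagram}
If every edge matrix has norm at most $\rho$, then the value of a diagram of order
$k$ has norm at most $\rho^{2k+1}\kappa^k$.
\end{lem}

The proof joins an Euler trail to the factorization that Buchholz \cite{Buch} used
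for the noncommutative Khintchine inequality. Related bounds for sums over graphs
appear in \cite{MS}.

\begin{proof}
Let $u_i$ be the $i$th column of $G^{1/2}$ divided by its length $G_{ii}^{1/2}$. For
$e=(i_1,i_2,i_3,i_4)$, put $u_e^s=u_{i_s}$ and
$w_e=v_{i_1i_2i_3i_4}\prod_sG_{i_si_s}^{1/2}$. By \eqref{eq:kappa} and the symmetries
$v_{ijkl}=v_{jikl}=v_{klij}$,
\begin{equation}\label{eq:frame}
V=\sum_ew_e\,u_e^1\otimes u_e^2\otimes u_e^3\otimes u_e^4,\qquad
\sum_e|w_e|\,u_e^s(u_e^s)^T=G^{1/2}DG^{1/2}\quad(1\le s\le4).
\end{equation}
The endpoints are the only vertices of odd degree, so there is an Euler trail from
one to the other. It passes twice through each other vertex, using two slots each
time. Inserting \eqref{eq:frame}, we write the value as
\[
\sum_{e_1,\dots,e_k}w_{e_1}\cdots w_{e_k}\,K_0P_1K_1\cdots P_{2k}K_{2k}.
\]
Each $K_j$ is an edge matrix or its transpose. Each $P_j$ has the form
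$u_e^s(u_e^{s'})^T$, where $e$ is the label of the vertex being traversed.

Fix a vertex, and let $P_e$ and $P'_e$ be its right and left factors in this product.
Attach to the vertex a Hilbert space $\mathcal H$ with orthonormal basis $(\delta_e)$.
Define $a:\C^N\to\C^N\otimes\mathcal H$ and $b:\C^N\otimes\mathcal H\to\C^N$ by
\[
a\xi=\sum_e|w_e|^{1/2}P_e\xi\otimes\delta_e,\qquad
b(\xi\otimes\delta_e)=\operatorname{sgn}(w_e)|w_e|^{1/2}P'_e\xi .
\]
By \eqref{eq:frame}, $a^*a=bb^*=G^{1/2}DG^{1/2}$, so $\norm a=\norm b=\kappa^{1/2}$.
Replace the two factors of each vertex by its operators $a$ and $b$, and let every
operator act as the identity on the auxiliary spaces that it does not involve. The
composition reproduces the sum over $e_1,\dots,e_k$. Thus the value is a product of
$2k+1$ operators of norm at most $\rho$ and $2k$ operators of norm $\kappa^{1/2}$.
\end{proof}

\subsection{The Green's function with a complex counterterm}\label{sec:lve}

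We use the loop vertex expansion of Rivasseau \cite{Riv} and Magnen and Rivasseau
\cite{MR}. What we need from it is a bound on all Taylor remainders in operator norm,
uniformly over a ball of complex quadratic terms.

\begin{lem}\label{lem:lve}
Let $0<\theta<\pi$ and $\delta=\frac1{10}\cos(\theta/2)$. There is a holomorphic
function $\mathcal G$ on $\ball_\delta\times\Lambda(\theta,\delta^2/(16\kappa))$, with
complex symmetric values, that equals $G[I+X,\ve W]$ for real $X$ and $\ve>0$. For
each $X$ it has a Gevrey expansion with constant $32\kappa/\delta^3$ and leading
coefficient $(I+X)^{-1}$.
\end{lem}

\begin{proof}
Let $z=\sqrt\ve$ and $Q(\tau)=\sum_\alpha\tau_\alpha Q_\alpha$. Define
\[
R(\tau)=(I+X+iQ(\tau))^{-1},\qquad L(\tau)=-\tfrac12\Tr\log(I+X+iQ(\tau)).
\]
For $\tau\in z\R^m$ and a unit vector $\xi\in\C^N$,
\[
\re\big(e^{-i\arg z}\,\xi^*(I+X+iQ(\tau))\xi\big)\ge\cos(\theta/2)-\delta\ge\delta .
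\]
Hence $\norm{R(\tau)}\le\delta^{-1}$ on $z\R^m$. Moreover the principal logarithm is
defined there, and $L$ grows at most logarithmically.

Let $\sigma$ be a standard Gaussian vector in $\R^m$, and evaluate $R$ and $L$ at
$z\sigma$. For real $X$ and $\ve>0$, insert
$e^{-\ve W(x)}=\E\,e^{-\frac i2x^TQ(z\sigma)x}$ and integrate over $x$. This gives
\begin{equation}\label{eq:HS}
Z(X,\ve)=\E\,e^L,\qquad Z_{xx^T}(X,\ve)=\E[Re^L].
\end{equation}
Let $c_n$ be the joint cumulant of $R$ (taken entrywise) and $n$ copies of $L$. It is
holomorphic in $(X,\ve)$, and for small $\lambda$,
\begin{equation}\label{eq:cum}
\E[Re^{\lambda L}]=\E[e^{\lambda L}]\sum_{n\ge0}\frac{c_n}{n!}\lambda^n .
\end{equation}
By the tree formula (Theorem \ref{thm:tree}), $c_n=\ve^n\sum_T\int h_{T,w}(1)\ud w$,
where
\[
h_{T,w}(t)=\E\,f_T(\sqrt t\,z\sigma_0,\dots,\sqrt t\,z\sigma_n),\qquad
f_T=\prod_{\{a,b\}\in T}(\nabla_a\cdot\nabla_b)\;R(\tau_0)\prod_{a=1}^nL(\tau_a).
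\]
Put $\Delta_w=\sum_{a,b}w_{ab}\nabla_a\cdot\nabla_b$. All derivatives of $f_T$ are
bounded on $(z\R^m)^{n+1}$, so Gaussian integration by parts gives
\[
h_{T,w}^{(p)}(t)=(\ve/2)^p\,
\E\,(\Delta_w^pf_T)(\sqrt t\,z\sigma_0,\dots,\sqrt t\,z\sigma_n),\qquad0\le t\le1 .
\]

We now count the terms of $\Delta_w^pf_T$. The rules for differentiation are
\[
\partial_\alpha R=-iRQ_\alpha R,\qquad\partial_\alpha L=-\tfrac i2\Tr(RQ_\alpha).
\]
If $T$ has degrees $d_0,\dots,d_n$, then $f_T$ is $2^{-n}$ times a sum of
$d_0!\prod_{a\ge1}(d_a-1)!$ terms, each containing $2n+1$ resolvents. Every further
derivative acts on one resolvent and adds one more. So $\Delta_w^p$ multiplies the
number of terms by at most $(2n+2p)!/(2n)!$, with weights of modulus at most one.
Each operator $\nabla_a\cdot\nabla_b$ produces one copy of $V$, and $T$ connects the
traces to the open chain of resolvents. Thus, up to its weight, each term is the
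value of a diagram of order $n+p$ with resolvents on its edges. By
Lemma \ref{lem:diagram} this value has norm at most $\delta^{-1}(\kappa/\delta^2)^{n+p}$.

For $n\ge1$, the number of trees with given degrees is $(n-1)!/\prod_a(d_a-1)!$. There
are $\binom{2n-1}{n}$ degree sequences, and the mean of $d_0$ over them is
$2n/(n+1)$. Therefore
\[
\frac1{n!}\sum_Td_0!\prod_{a\ge1}(d_a-1)!=\frac1{n+1}\binom{2n}n\le4^n,
\]
and this also holds for $n=0$. In addition,
\[
\frac{(2n+2p)!}{(2n)!\,p!}=\binom{2n+2p}{2p}\binom{2p}p\,p!\le4^{n+2p}\,p! .
\]
Put $y=8\kappa|\ve|/\delta^2\le\frac12$. Taylor's theorem for $h_{T,w}$ on $[0,1]$
now yields matrices $c_{n,j}(X)$, independent of $\ve$, such that
\begin{equation}\label{eq:taylor}
\Big\|\frac{c_n}{n!}-\sum_{j<p}c_{n,j}(X)\,\ve^{n+j}\Big\|\le\delta^{-1}p!\,y^{n+p}
\qquad(n,p\ge0).
\end{equation}

By the case $p=0$, the series in \eqref{eq:cum} converges for $|\lambda|<2$. The two
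expectations there are entire in $\lambda$, so the identity holds at $\lambda=1$.
Define $\mathcal G=\sum_nc_n/n!$. It is holomorphic, and by \eqref{eq:HS} it equals
$G[I+X,\ve W]$ for real $X$ and $\ve>0$. Given $M\ge1$, apply \eqref{eq:taylor} with
$p=\max\{M-n,0\}$ and sum over $n$. The remainder of order $M$ for $\mathcal G$ is at
most
\[
\delta^{-1}y^M\Big(\sum_{p=1}^Mp!+2\Big)\le4\delta^{-1}M!\,y^M
\le M!\,(32\kappa|\ve|/\delta^3)^M .
\]
The leading coefficient is $c_{0,0}=R(0)=(I+X)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Apply Lemma \ref{lem:fixed} to $F=X+\mathcal G-I$, with $K=32\kappa/\delta^3$. Here
$F_0(X)=X^2(I+X)^{-1}$ has norm at most $\delta^2/(1-\delta)\le\delta/9$. We obtain a
fixed point on $\Lambda(\theta,\delta^4/(512\kappa))$ with Gevrey constant
$6400\kappa/\delta^4\le C_\theta\kappa$. For $\ve>0$ it is real and satisfies
$G[I+X,\ve W]=I$, so it is $S(\ve)$. The estimate for $\Phi$ follows from
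\eqref{eq:PhiInt}, and the last assertion from Theorem \ref{thm:NS}.
\end{proof}

\section{Limits of the summation theorems}\label{sec:limits}

We show in turn that the factorial bounds cannot be lowered
(section \ref{sec:growth}), that the convergence factor in \eqref{eq:riesz} cannot be
dropped (section \ref{sec:fail}), and that the restriction on $\kappa\ve$ in
Theorem \ref{thm:uniform} is needed (section \ref{sec:bubble}).

\subsection{Large-order growth}\label{sec:growth}

The rate below is the one predicted by Lipatov's instanton argument \cite{Lip}, with
$G$ in the role of the bare propagator.

\begin{thm}[Divergence]\label{thm:growth}
Let $U$ be a quartic interaction and $G\in\pd$. Define $t_*$ by
\[
1/t_*=16\max\{U(x):x^TG^{-1}x=1\}.
\]
Then $(-1)^k\Phi^{(k)}>0$ for all large $k$, and
\[
\lim_{k\to\infty}\Big(\frac{|\Phi^{(k)}|}{k!}\Big)^{1/k}
=\lim_{k\to\infty}\Big(\frac{\norm{\Sigma^{(k)}}}{k!}\Big)^{1/k}=\frac1{t_*}.
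\]
\end{thm}

\begin{rem}
With Theorem \ref{thm:main}(b), this shows that $B_f$ is holomorphic on
$\C\setminus(-\infty,-t_*]$. The map $t=4t_*w/(1-w)^2$ takes the unit disc onto this
domain. Hence the function $B_f(t)$ in \eqref{eq:riesz} is the sum of a convergent
power series in $w$, whose $k$th coefficient involves only bold diagrams of order at
most $k$.
\end{rem}

We use the construction of section \ref{sec:complex} with $\theta=5\pi/4$. A subscript
$\pm$ denotes evaluation at $\ve=te^{\pm i\pi}$, where $t>0$. The following lemma is
proved in Appendix \ref{app:jump}.

\begin{lem}\label{lem:jump}
Fix $\delta'\in(0,\delta)$. For all sufficiently small $t$,
\[
|Z_+(X)-Z_-(X)|\le e^{-(1-3\delta')t_*/t}\qquad(X\in\ball_{\delta'}).
\]
If $Y(t)$ is real and tends to $0$ with $t$, then
$i(Z_+-Z_-)(Y(t))=e^{-(1+o(1))t_*/t}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The entries of $Z_{xx^T}$ are constant multiples of first derivatives of $Z$ in $X$.
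So Lemma \ref{lem:jump} and Cauchy's estimate bound the jump of the map \eqref{eq:F}
on $\ball_{\delta'/2}$ by $C(\delta')e^{-(1-3\delta')t_*/t}$. Since $S_\pm=O(t)$ and
$\delta'$ is arbitrary, the contraction property gives
\begin{equation}\label{eq:Sjump}
\norm{S_+-S_-}\le\tfrac32\norm{F_+(S_-)-F_-(S_-)}\le e^{-(1-o(1))t_*/t}.
\end{equation}
By reflection $S_-=\overline{S_+}$, so $Y=\frac12(S_++S_-)$ is real.

The identity $\Phi=\Psi(S,\ve)$ persists under analytic continuation. Also $S_\pm$ is
a critical point of $\Psi_\pm$, because $Z_{xx^T}=Z\cdot I$ there. The functions
$\Psi_\pm$ are bounded on $\ball_\delta$ uniformly in $t$, so their second derivatives
are uniformly bounded on $\overline{\ball_{\delta/4}}$. Thus
$\Phi_\pm=\Psi_\pm(Y)+O(\norm{S_+-S_-}^2)$. Since $Z_\pm(Y)\to1$, the real quantity
$j(t)=i(\Phi_+-\Phi_-)$ satisfies
\[
j(t)=2i(Z_+-Z_-)(Y)\,(1+o(1))+O(\norm{S_+-S_-}^2)=e^{-(1+o(1))t_*/t}.
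\]

We finish with a dispersion relation in the manner of Bender and Wu \cite{BeWu}.
Integrate $\ve^{-k-1}(\Phi-\sum_{l<k}\Phi^{(l)}\ve^l)=\Phi^{(k)}/\ve+O(1)$ around a
keyhole contour of small fixed outer radius $r_1$, and let the inner radius tend to
zero. This gives
\[
(-1)^k\Phi^{(k)}=\frac1{2\pi}\int_0^{r_1}j(t)\,t^{-k-1}\ud t+O(r_1^{-k}).
\]
For $c>0$ we have $\int_0^{r_1}e^{-c/t}t^{-k-1}\ud t=(k-1)!\,c^{-k}+O(r_1^{-k})$, and
the claims for $\Phi^{(k)}$ follow. The same relation for $S$, with \eqref{eq:Sjump},
gives the upper bound for $S^{(k)}$. The lower bound follows from
$\Tr S^{(k)}=2k\Phi^{(k)}$. Passing from $S^{(k)}$ to $\Sigma^{(k)}$ does not change
the limit.
\end{proof}

\subsection{Failure of the ordinary Borel sum at strong coupling}\label{sec:fail}

For the bare Gaussian integral, the partition function is holomorphic in the whole
half-plane $\re\ve>0$. Fixing $G$ instead of $A$ destroys this property.

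\begin{thm}\label{thm:fail}
Let $N=1$, $G=1$ and $U(x)=x^4/8$. Then neither $\Sigma[G,\ve U]$ nor $\Phi[G,\ve U]$
extends holomorphically to the half-plane $\re\ve>0$. For both functions, the integral
in \eqref{eq:borel} diverges for all sufficiently large $\ve$.
\end{thm}

\begin{proof}
A Laplace integral that converges at $1/\ve_1$ is holomorphic for
$\re(1/\ve)>1/\ve_1$. So the second claim follows from the first, together with
Theorem \ref{thm:main}(b) and Lemma \ref{lem:analytic}. By \eqref{eq:scaling} it
suffices to treat $S$. Suppose that $S$ is holomorphic for $\re\ve>0$.

Put $\mathcal Z(b)=Z[-b,U]$ and $g=2\mathcal Z'/\mathcal Z$, so that $g(b)=G[-b,U]$
for real $b$. By \eqref{eq:scaling},
\begin{equation}\label{eq:inverse}
b\,g(b)=-1-S(g(b)^2)\qquad(b\in\R).
\end{equation}
We will continue this identity to a critical point of $g$.

Write $\beta=b^2$. The formulas of Fact \ref{fact:pcf} give, for large $|b|$ with
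$-\pi/6\le\arg b\le\pi/3$,
\[
\mathcal Z(b)=2\sqrt\pi\,b^{-1/2}e^{\beta/2}\,p_1(b)\,(1+q(b)),\qquad
q(b)=\tfrac i{\sqrt2}\,e^{-\beta/2}p_2(b),
\]
where $p_1,p_2$ are holomorphic and equal $1+O(b^{-2})$. In smaller sectors, Cauchy's
estimate gives $p_j'=O(b^{-3})$ and $p_j''=O(b^{-4})$. For large $\beta_0$, let
\[
\mathcal O=\{\beta:\ \re\beta>\beta_0,\ \ \im\beta>-1,\ \ |\beta e^{-\beta/2}|<5\},
\]
and let $b$ be the principal root of $\beta$. The set $\mathcal O$ contains all large
real numbers. It is connected, because it is preserved by translation to the right.
On $\mathcal O$ we have $q=O(b^{-2})$, $q'=O(b^{-1})$ and $q''=b^2q+O(b^{-2})$. Hence
$\mathcal Z\ne0$ there, and
\begin{equation}\label{eq:gasym}
g(b)=2b+O(b^{-1}),\qquad g'(b)=2+i\sqrt2\,\beta e^{-\beta/2}+O(\beta^{-1}).
\end{equation}
In particular $g^2=4\beta+O(1)$ has positive real part on $\mathcal O$ when $\beta_0$
is large. By the identity theorem, \eqref{eq:inverse} holds on $\mathcal O$.

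For large $n$, the map $\beta\mapsto2\log\beta-\log2-i\pi+4\pi in$ is a contraction of
the disc $|\beta-4\pi in|\le n$. Its fixed point $\beta_n$ satisfies
$\beta_ne^{-\beta_n/2}=i\sqrt2$, so $\re\beta_n\to\infty$. The discs
$\{\beta_n+\zeta:|\zeta|\le1\}$ eventually lie in $\mathcal O$. On them, by
\eqref{eq:gasym}, $g'$ converges uniformly to $2(1-e^{-\zeta/2})$. By Hurwitz's
theorem, $g'$ vanishes at some point of $\mathcal O$. Differentiating
\eqref{eq:inverse} at that point gives $g=0$, which contradicts \eqref{eq:gasym}.
\end{proof}

\subsection{Counterexample with a small bubble}\label{sec:bubble}

For the Coulomb interaction, power counting suggests that bold diagrams beyond first
order are governed by the \emph{bubble}
\[
\mathfrak b=\Big(\max_i\sum_j|v_{ij}|\Big)\Big(\max_i\sum_jG_{ij}^2\Big).
\]
This can be much smaller than $\kappa$, because it involves $\norm G$ only through the
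square sums of the rows. One might hope that a small bubble suffices for uniform
control of the terms beyond Hartree-Fock. It does not.

\begin{thm}\label{thm:bubble}
Fix $\ve>2$. There are positive definite matrices $G_n$ and $v_n$ of size $2n$ such
that, for the interactions \eqref{eq:coulomb},
\[
\kappa_n\to\tfrac12,\qquad\mathfrak b_n\to0,\qquad
\norm{S_n^{(k)}}\to0\quad\text{for every }k\ge2,
\]
and yet
\[
\liminf_{n\to\infty}\norm{S_n(\ve)-\ve S_n^{(1)}}\ge\frac\ve2-1>0 .
\]
\end{thm}

\begin{proof}
We first study a degenerate system and then perturb it. Let $e_0,\dots,e_{2n-1}$ be
the standard basis of $\R^{2n}$. Put $a=n^{-1/4}$ and $c=1/(8\sqrt n)$. Let $T$ be the
square matrix with rows $(ae_0\pm e_j)^T$ for $1\le j\le n$, and let $G^\circ=TT^T$.
Let $v^\circ$ be the direct sum of $n$ blocks
$c\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, one for each pair of
rows. The corresponding interaction $U^\circ$ satisfies
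\[
W^\circ(x):=U^\circ(Tx)=\frac c8\sum_{j=1}^n(4a\,x_0x_j)^2
=\frac{x_0^2}{4n}\sum_{j=1}^nx_j^2 .
\]
We have $\norm{G^\circ}=\norm{T^TT}=2\sqrt n$ and $D=2c(1+a^2)I$, and the squares of
the entries in each row of $G^\circ$ sum to $4$. Hence $\kappa=(1+a^2)/2$ and
$\mathfrak b=n^{-1/2}$.

The form $W^\circ$ is itself of type \eqref{eq:coulomb}, with entries $1/n$ in
positions $(0,j)$ and $(j,0)$ for $1\le j\le n$. Both sides of the diagrammatic
identity in Fact \ref{fact:LL}(iii) are polynomial in $v$ (Remark \ref{rem:poly}). So
the coefficients $S^{(k)}$ of $W^\circ$ are sums of skeleton diagrams with propagator
$I$, and they are diagonal. In such a diagram each of the $k$ interaction lines
contributes $1/n$ and has exactly one end with a nonzero index. For $k\ge2$, a closed
propagator loop through a single end would be a Hartree insertion, which a skeleton
diagram does not contain. So at most $k/2$ loops carry a nonzero index, and each
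contributes a factor of at most $n$. It follows that $\norm{S^{(k)}}=O(n^{-k/2})$ for
$k\ge2$. Also $S^{(1)}_{00}=-\E\,\partial_0^2W^\circ=-\frac12$.

Now fix $n$, and put $G_\eta=G^\circ+\eta I$ and $v_\eta=v^\circ+\eta I$ for $\eta>0$.
Write $T=(G^\circ)^{1/2}O$ with $O$ orthogonal, and normalize with the factor
$G_\eta^{1/2}O$. As $\eta\to0$, the normalized interaction $W_\eta$ tends to $W^\circ$.
So $\kappa$, $\mathfrak b$ and each $S^{(k)}$ tend to the values found above. We claim
that the exact self-energy satisfies
\begin{equation}\label{eq:claim}
\liminf_{\eta\to0}S_\eta(\ve)_{00}\ge-1 .
\end{equation}
For $\ell\ge1$, consider the Gaussian mixture
\[
\nu=\tfrac12\mathcal N(\ell e_0,\ell^{-2}I)+\tfrac12\mathcal N(0,(2-\ell^{-2})I).
\]
Its second moment matrix is $G'=I+\frac12\ell^2e_0e_0^T$, and $\int W^\circ\ud\nu\le1$.
Let $H_0$ be the entropy of the standard Gaussian measure. Concavity of the entropy
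gives $H(\nu)\ge H_0-n\log\ell$. Since $W_\eta\ge0$ and the Gaussian maximizes entropy
at given second moments, $\mathcal F[I,\ve W_\eta]\le H_0$. By Fact \ref{fact:LL}(i),
\[
\frac{\ell^2}4\big(1+S_\eta(\ve)_{00}\big)
\ge\mathcal F[G',\ve W_\eta]-\mathcal F[I,\ve W_\eta]
\ge-n\log\ell-\ve\int W_\eta\ud\nu .
\]
Letting $\eta\to0$ and then $\ell\to\infty$ proves \eqref{eq:claim}.

Thus the $(0,0)$ entry of $S_\eta(\ve)-\ve S_\eta^{(1)}$ has lower limit at least
$\ve/2-1$. Choose $\eta=\eta_n$ so small that this bound holds up to $1/n$, and that
$\kappa$, $\mathfrak b$ and $S^{(k)}$ for $k\le n$ are within $1/n$ of their limits.
\end{proof}

\begin{rem}\label{rem:open}
We leave two questions open. First, Theorem \ref{thm:main} holds for all quartic
interactions, but we have dimension-free constants only for sums of squares. Second,
the matrices $v_n$ in Theorem \ref{thm:bubble} are nearly singular. For the pure
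$\varphi^4$ interaction, where $v=I$, we do not know whether a small bubble implies
uniform Borel summability. Such a result would be needed to treat critical lattice
models, for which $\kappa$ is unbounded.
\end{rem}

\appendix

\section{Classical results}\label{app:classical}

\begin{thm}[Nevanlinna, Sokal \cite{Sokal}]\label{thm:NS}
Suppose that $f$ has a Gevrey expansion with constant $K$ on $\Lambda(\pi/2,r)$. Then
$B_f$ converges for $|t|<1/K$, continues holomorphically to a neighborhood of
$[0,\infty)$, and is $O(e^{t/r})$ on $[0,\infty)$. Moreover
$f(\ve)=\ve^{-1}\int_0^\infty e^{-t/\ve}B_f(t)\ud t$ whenever $\re(1/\ve)>1/r$.
\end{thm}

For matrix-valued functions we apply this entry by entry.

\begin{thm}[Tree formula \cite{BK,AR}]\label{thm:tree}
Let $f_0,\dots,f_n$ be smooth functions on $\R^m$ whose derivatives of all orders have
polynomial growth, and let $\sigma$ be a standard Gaussian vector. The joint cumulant
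of $f_0(\sigma),\dots,f_n(\sigma)$ equals
\[
\sum_T\int_{[0,1]^T}\E\Big[\prod_{\{a,b\}\in T}(\nabla_a\cdot\nabla_b)
\prod_{a=0}^nf_a(\sigma_a)\Big]\ud w .
\]
Here $T$ runs over the trees on $\{0,\dots,n\}$, and $w$ assigns a weight to each edge
of $T$. The vectors $\sigma_a$ are centered and jointly Gaussian, with
$\E\,\sigma_a\sigma_b^T=w_{ab}I$, where $w_{aa}=1$ and $w_{ab}$ is the least weight on
the path from $a$ to $b$ in $T$.
\end{thm}

\begin{fact}[{\cite[\S\S12.2, 12.5, 12.9]{DLMF}}]\label{fact:pcf}
The parabolic cylinder function $D_{-1/2}$ is entire and satisfies
\begin{gather*}
\int_\R e^{bx^2/2-x^4/8}\ud x=\sqrt{2\pi}\,e^{b^2/4}D_{-1/2}(-b),\\
D_{-1/2}(-b)=iD_{-1/2}(b)+\sqrt2\,e^{-i\pi/4}D_{-1/2}(-ib).
\end{gather*}
Moreover $D_{-1/2}(z)=z^{-1/2}e^{-z^2/4}(1+O(z^{-2}))$ as $z\to\infty$, uniformly in
closed subsectors of $|\arg z|<3\pi/4$.
\end{fact}

\section{Proofs of lemmas}\label{app:lemmas}

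\subsection{Lemma \ref{lem:analytic}}\label{app:analytic}

\begin{proof}
Since $\dom\Omega$ is open, $Z[\,\cdot\,,W]$ is holomorphic on the set of complex
symmetric matrices whose real part lies in $\dom\Omega$. So $G[\,\cdot\,,W]$ is real
analytic. Its derivative at $A$ corresponds to the quadratic form
$X\mapsto-\frac12\operatorname{Var}(x^TXx)$, where the variance is taken in the Gibbs
measure. This form is nondegenerate because the measure has a positive density. Hence
the inverse map $A[\,\cdot\,,W]$ is real analytic, and so is $\Phi[\,\cdot\,,W]$.

Rescaling $x$ gives $G[A,\ve W]=\ve^{-1/2}G[\ve^{-1/2}A,W]$, which yields the first
identity in \eqref{eq:scaling}. Equivalently,
$\Sigma[\ve^{1/2}I,W]=\ve^{-1/2}S(\ve)$. By Fact \ref{fact:LL}(ii),
$\Phi(\ve)=\Phi[\ve^{1/2}I,W]$. Differentiating this and using
$\mathrm d\Phi=\Tr(\Sigma\ud G)$ gives the second identity.
\end{proof}

\subsection{Lemma \ref{lem:fixed}}\label{app:fixed}

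\begin{proof}
A holomorphic map on $\ball_\delta$ that is bounded by $\delta/4$ sends
$\overline{\ball_{\delta/4}}$ to itself. By Cauchy's estimate its derivative there has
norm at most $(\delta/4)/(3\delta/4)=1/3$. If the map depends holomorphically on a
parameter, so does its fixed point, as a uniform limit of iterates. This applies to
$F(\cdot,\ve)$ for $\ve\in\Lambda(\theta,r')$, since $\norm F\le\delta/8+K|\ve|$. Call
the fixed point $X(\ve)$.

The $F_k$ are holomorphic, being uniform limits of holomorphic functions. Fix $n\ge1$
and put $r_n=\delta/(16Kn)$. On the \emph{full} disc $|\ve|<r_n$,
\[
\Big\|\sum_{k<n}F_k(X)\ve^k\Big\|\le\frac\delta8+\sum_{1\le k<n}(Kk|\ve|)^k
\le\frac\delta8+\sum_{k\ge1}\Big(\frac\delta{16}\Big)^k\le\frac\delta4 .
\]
So the truncated map has a fixed point $X_n(\ve)$, holomorphic on this disc and
bounded by $\delta/4$, with $X_n(0)=0$. Comparing the two contractions gives
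\begin{equation}\label{eq:compare}
\norm{X(\ve)-X_n(\ve)}\le\tfrac32\,n!\,(K|\ve|)^n
\qquad(\ve\in\Lambda(\theta,r'),\ |\ve|<r_n).
\end{equation}
It follows that the Taylor coefficients $x_k$ of $X_n$ with $k<n$ do not depend on
$n$, and that they solve the formal equation. By Cauchy's estimate, all Taylor
coefficients of $X_n$ obey the bound $(\delta/4)r_n^{-k}$, where $k$ is the order.

If $|\ve|\le r_n/2$, then \eqref{eq:compare} gives
\[
\Big\|X(\ve)-\sum_{k<n}x_k\ve^k\Big\|
\le\tfrac32\,n!\,(K|\ve|)^n+\tfrac\delta2\,(|\ve|/r_n)^n .
\]
If $|\ve|>r_n/2$, then bounding each term separately shows that the left side is at
most $(n+1)(\delta/4)(2|\ve|/r_n)^n$. Finally $r_n^{-n}\le n!\,(44K/\delta)^n$, because
$n^n\le e^nn!$. In both cases the remainder is at most $n!\,(200K|\ve|/\delta)^n$.
\end{proof}

\subsection{Lemma \ref{lem:rotate}}\label{app:rotate}

\begin{proof}
With $\varphi=\frac16\arg\ve$, we have
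\[
\re\big(e^{-2i\varphi}x^T(I+X)x\big)\ge\delta|x|^2,\qquad\re(\ve e^{-4i\varphi})>0 .
\]
With $\varphi$ held fixed, the integral \eqref{eq:rotate} is therefore holomorphic near
the given point $(X,\ve)$. By Cauchy's theorem in the radial variable, it is unchanged
by small changes of $\varphi$. So it defines a holomorphic continuation.

For $\re w\ge0$ we have $|e^{-w}-\sum_{k<n}(-w)^k/k!|\le|w|^n/n!$. Apply this with
$w=\ve e^{-4i\varphi}W(x)$. The terms with $k<n$ give Gaussian integrals, which can be
rotated back to $\varphi=0$. The remainder is at most
\[
\frac{C^n|\ve|^n}{n!}\int_{\R^N}(1+|x|)^{4n+\deg P}e^{-\delta|x|^2/2}\ud x
\le\frac{C_1^n\,(2n)!}{n!}|\ve|^n\le n!\,(4C_1|\ve|)^n,
\]
where $C$ and $C_1$ do not depend on $n$, $X$ or $\ve$.
\end{proof}

\subsection{Lemma \ref{lem:jump}}\label{app:jump}

\begin{proof}
Use polar coordinates in \eqref{eq:rotate}. For a unit vector $\omega$, put
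$a=1+\omega^TX\omega$ and $h=tW(\omega)$, and note that $\max_\omega h=t/(16t_*)$.
Then, with a constant $c_N>0$,
\[
Z_\pm(X)=c_N\int J_\pm\ud\omega,\qquad
J_\pm=\int_0^{\infty e^{\mp i\pi/3}}y^{N/2-1}e^{-ay/2+hy^2}\ud y .
\]
If $h=0$, then $J_+=J_-$. If $h>0$, deform the union of the two rays to the vertical
line through the saddle point $y=a/(4h)$. This gives
\[
i(J_+-J_-)=e^{-a^2/(16h)}\int_\R\Big(\frac a{4h}+iu\Big)^{N/2-1}e^{-hu^2}\ud u
=e^{-a^2/(16h)}\Big(\frac a{4h}\Big)^{N/2-1}\sqrt{\frac\pi h}\,(1+o(1))
\]
as $h\to0$, uniformly for $|a-1|\le\frac1{10}$. If $\norm X<\delta'$, then
$\re a^2\ge1-2\delta'-\delta'^2>1-3\delta'$. The strict inequality absorbs the powers
of $h$, and the first claim follows.

For real $X$, the quantity $i(J_+-J_-)$ is real, and it is nonnegative for small $t$.
Restrict the integral to those $\omega$ with $W(\omega)>(1-\eta)\max W$, which form a
set of positive measure for each $\eta>0$. This gives the lower bound in the second
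claim. The upper bound follows from the first claim.
\end{proof}

\end{document}
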